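\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\OmegaL}{\overline{\Omega}_L}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calX}{\mathcal X}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d}
\newcommand{\est}{\widehat\lambda_{w,n}}

\title{An elementary proof of the uniform rate\\
in weighted persistence intensity regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When persistence diagrams are observed with covariates, their dependence on
the covariates can be described by a conditional weighted intensity. Pegoraro
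and Beraha proved a sup-norm rate for a double-kernel estimator of this
function by applying empirical-process inequalities to its numerator and
denominator. We give a short proof that estimates neither. The estimator is
the root of a linear equation, and one exponential-moment bound fixes the sign
of that equation just above and just below the target. No concentration
theorem is invoked. The bound holds at every sample size and confidence level,
and needs no upper bound on the design density. A direct proof of the matching
minimax lower bound is included.
\end{abstract}

\noindent\textbf{Keywords:} conditional intensity; estimating equation; kernel
regression; persistence diagram; uniform convergence.

\section{Introduction}\label{sec:intro}

Images, point clouds and branching structures are often compared through their
persistence diagrams, which record the scales at which topological features
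appear and disappear. A diagram can be read as a discrete measure on the
plane. If every diagram in a sample comes with a covariate, one can then ask
how the mean of this measure changes with the covariate, and in which parts of
the plane. Locating such changes calls for error bounds that hold at all
points simultaneously.

\citet{pegoraro2026} formulated this regression problem for independent pairs
$(Z_i,D_i)$, with $Z_i\in\R^d$ and $D_i$ a diagram. Their estimator smooths
the covariate with bandwidth $h_Z$ and the diagram with bandwidth $h_U$. Their
main result, Theorem~1, bounds its sup-norm error by a modulus of continuity
plus a term of order $\{\log n/(nh_Z^dh_U^2)\}^{1/2}$. In this paper we prove
that theorem, in a slightly stronger form, from Markov's inequality and a
union bound.

\subsection{Uniform rates for kernel estimators}

Without covariates, kernel estimation of persistence intensities goes back to
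\citet{chen2015} and \citet{chazal2019}, and \citet{wu2024} obtained sup-norm
rates from empirical-process inequalities. With covariates the estimator
becomes a ratio. The usual analysis of such a ratio shows that the numerator
and the denominator are each uniformly close to their means, bounds the
denominator away from zero, and combines the two errors with a bias estimate.
Uniformity comes either from empirical-process theory, as in
\citet{einmahl2005}, or from an exponential inequality on a grid, as in
\citet{hansen2008}.

The proof of \citet{pegoraro2026}, which is the only one we know of for their
theorem, is of the first kind. It rests on the concentration and entropy
inequalities used by \citet{wu2024}, on norm and Lipschitz estimates for the
boundary-corrected kernels, and on four lemmas, which treat the denominator,
the bias, the moments of a smoothed diagram, and the numerator. Their appendix
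also recalls the grid method. Substituting it would remove the
empirical-process inequalities but leave the rest of this structure in place.

A different way to handle a ratio $A/B$ is to examine $A-tB$ at fixed levels
$t$, as in \citet{fieller1954}. More generally, the root of a monotone
estimating equation can be located from the signs of the equation at two
points. \citet{huber1964} used this for asymptotics, and \citet{catoni2012}
combined it with exponential moments to obtain finite-sample bounds for a
mean. We borrow this device. In kernel regression, \citet{hardle1988} obtained
uniform rates for smoothers defined by estimating equations, and
\citet{louani2011} derived large-deviation limits from the joint Laplace
transform of numerator and denominator. For local averages of scalar
responses, \citet{bettinger2025} give finite-sample uniform bounds which, like
ours, use only a lower bound on the design.

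\subsection{Overview of the argument and results}

The starting point is that the boundary-corrected estimator at a point
$x=(z,u)$ solves, in $t$, the equation
\[
\sum_{i=1}^n\int k_x(Z_i,v)\,\{d\mu_i^w(v)-t\dd v\}=0,
\]
where $\mu_i^w$ is the $i$th weighted diagram, the integral is over the
persistence window, and $k_x$ is the plain product of the two kernels. Neither
the random denominator nor the boundary correction appears as a divisor.

Choose $t$ above the target by its local oscillation plus $\varepsilon$. The
summands are then independent and bounded, with negative mean, so their sum is
below $-1$ except with exponentially small probability. The sum is Lipschitz
in $x$ with a deterministic constant, so it stays negative near $x$, and there
the estimator is below $t$. The other direction is symmetric, and a union
bound over polynomially many neighbourhoods gives Theorem~\ref{thm:main}. This
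one computation takes the place of the four lemmas, the regularity estimates
for the corrected kernels, and the empirical-process theory.

To make the minimax statement self-contained, we also give a short proof of
the lower bound of \citet{pegoraro2026}, stated here as
Theorem~\ref{thm:lower}. The two proofs are independent.

\section{The regression model and its estimating equation}\label{sec:model}

The model and the estimator are those of \citet{pegoraro2026}, whose notation
we largely keep.

\subsection{Weighted diagrams and the estimand}

For $L>0$, let $\OmegaL:=\{(u_1,u_2):0\le u_1\le u_2\le L\}$, and let
$\Omega_L$ be this triangle without its diagonal $\{u_1=u_2\}$. A persistence
diagram $D$ is a locally finite multiset in $\Omega_L$. Given a measurable
weight $w:\OmegaL\to[0,\infty)$ that is zero on the diagonal, put
$\mu_D^w:=\sum_{v\in D}w(v)\delta_v$, counting multiplicities.

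The data are independent copies $(Z_i,D_i)$, $1\le i\le n$, of a pair $(Z,D)$
with $Z\in\calZ\subset\R^d$. Write $\mu_i^w:=\mu_{D_i}^w$ and
$\calX:=\calZ\times\OmegaL$. The conditional weighted intensity is the
function $\lambda_w:\calX\to[0,\infty)$ for which
\[
\E[\mu_D^w(A)\mid Z=z]=\int_A\lambda_w(z,v)\dd v
\qquad\text{for Borel }A\subseteq\OmegaL.
\]
Hence, if $Z$ has density $p_Z$, every bounded measurable $g$ satisfies
\begin{equation}\label{eq:mean}
\E\int_{\OmegaL}g(Z,v)\dd\mu_D^w(v)
=\int_\calX g(z,v)\lambda_w(z,v)p_Z(z)\dd z\dd v.
\end{equation}

\subsection{The double-kernel estimator as a root}\label{sec:root}

Let $K_Z$ and $K_U$ be nonnegative kernels on $\R^d$ and $\R^2$, and let
$h_Z,h_U\in(0,1]$. With
\[
J(u):=\int_{\OmegaL}K_U\Bigl(\frac{v-u}{h_U}\Bigr)\dd v,
\qquad
Y_i(u):=\frac1{J(u)}\int_{\OmegaL}K_U\Bigl(\frac{v-u}{h_U}\Bigr)\dd\mu_i^w(v),
\]
the estimator is
\begin{equation}\label{eq:estimator}
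\est(z,u):=
\frac{\sum_{i=1}^nK_Z((Z_i-z)/h_Z)\,Y_i(u)}{\sum_{i=1}^nK_Z((Z_i-z)/h_Z)},
\qquad \frac00:=0.
\end{equation}
Division by $J(u)$ is the boundary correction; Observation~\ref{obs:mass}
shows that $J(u)>0$. \citet{pegoraro2026} also normalize $K_Z$, and note that
this factor cancels.

For $x=(z,u)\in\calX$ and $t\in\R$, define
\begin{align*}
k_x(z',v)&:=K_Z\Bigl(\frac{z'-z}{h_Z}\Bigr)K_U\Bigl(\frac{v-u}{h_U}\Bigr),\\
\psi_i(x,t)&:=\int_{\OmegaL}k_x(Z_i,v)\,\{d\mu_i^w(v)-t\dd v\}.
\end{align*}
Since $\psi_i(x,t)=K_Z((Z_i-z)/h_Z)\,J(u)\,\{Y_i(u)-t\}$, summing over $i$
gives
\begin{equation}\label{eq:root}
\sum_{i=1}^n\psi_i(x,t)=\{\est(x)-t\}\,W(x),
\qquad
W(x):=J(u)\sum_{i=1}^nK_Z\Bigl(\frac{Z_i-z}{h_Z}\Bigr)\ge0.
\end{equation}
This includes the case $W(x)=0$, in which both sides vanish. A strictly
negative sum therefore forces $\est(x)<t$, and a strictly positive sum forces
$\est(x)>t$, whatever the size of $W(x)$. Identity \eqref{eq:root} displays
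$\est$ as a ratio of smoothed occurrences to smoothed exposure, a form
familiar from hazard estimation \citep{nielsen1995}.

\subsection{Assumptions}

\begin{assumption}[Kernels]\label{ass:kernels}
Each of $K_Z$ and $K_U$ is a bounded Lipschitz probability density that
vanishes outside the closed unit ball. For some $k_0,\rho_0>0$, each is at
least $k_0$ on the closed ball of radius $\rho_0$ about the origin.
\end{assumption}

\begin{assumption}[Covariate domain]\label{ass:domain}
The set $\calZ$ is compact, and there are $\rho_Z,\eta_Z>0$ such that each
$z\in\calZ$ is the vertex of a cone
\[
\{z+re:\ 0<r<\rho_Z,\ \norm e=1,\ \norm{e-e_z}<\eta_Z\}\subset\calZ,
\qquad\norm{e_z}=1.
\]
\end{assumption}

\begin{assumption}[Design]\label{ass:design}
The covariate has a density $p_Z$ with $p_Z\ge c_Z>0$ on $\calZ$.
\end{assumption}

\begin{assumption}[Intensity]\label{ass:intensity}
The function $\lambda_w$ exists, is uniformly continuous, and satisfies
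$\lambda_w\le\lambda_*<\infty$.
\end{assumption}

\begin{assumption}[Weighted mass]\label{ass:mass}
Almost surely, $\mu_D^w(\OmegaL)\le M_w<\infty$.
\end{assumption}

All five are among the hypotheses of Theorem~1 of \citet{pegoraro2026}, which
also requires $p_Z$ to be bounded above and $w$ to be Lipschitz. By the
\emph{model constants} we mean $d$, $L$, the diameter of $\calZ$, the kernels,
and the constants named in Assumptions~\ref{ass:kernels}--\ref{ass:mass}.

\section{Estimation theory}\label{sec:theory}

\subsection{Finite-sample uniform rate}

Write $\norm{\cdot}_\infty$ for the supremum norm, and set
\[
V:=h_Z^dh_U^2,
\qquad
\norm{(z,u)}_h:=\max\{\norm z/h_Z,\ \norm u/h_U\}.
\]
The oscillation of the target at the scale of the bandwidths is
\[
\beta_h:=\sup\{|\lambda_w(x)-\lambda_w(y)|:\ x,y\in\calX,\ \norm{x-y}_h\le1\}.
\]
Thus $\beta_h\le\omega_{\lambda_w}(h_Z+h_U)$, where $\omega_{\lambda_w}$ is
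the modulus of continuity of $\lambda_w$ for the distance
$\norm{z-z'}+\norm{u-u'}$. For $\delta\in(0,1)$, put
\begin{equation}\label{eq:rate}
r_n(h_Z,h_U,\delta):=\sqrt\tau+\tau,
\qquad
\tau:=\frac{\log\{2n/(\delta V)\}}{nV}.
\end{equation}

\begin{theorem}[Sup-norm rate at every sample size]\label{thm:main}
Under Assumptions~\ref{ass:kernels}--\ref{ass:mass}, there is a finite $C_1$,
determined by the model constants, with the following property. For all
$n\ge1$, $h_Z,h_U\in(0,1]$ and $\delta\in(0,1)$, with probability at least
$1-\delta$,
\begin{equation}\label{eq:main}
\begin{aligned}
\norm{\est-\lambda_w}_\infty
&\le2\beta_h+C_1r_n(h_Z,h_U,\delta)\\
&\le2\omega_{\lambda_w}(h_Z+h_U)+C_1r_n(h_Z,h_U,\delta).
\end{aligned}
\end{equation}
If $h_Z,h_U\to0$ and $nV/\log n\to\infty$, then $\norm{\est-\lambda_w}_\infty$
tends to zero in probability, and so does the integrated uniform loss
$\int_\calZ\sup_u|\est(z,u)-\lambda_w(z,u)|\,p_Z(z)\dd z$.
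\end{theorem}

The proof, in Appendix~\ref{app:main}, determines the sign of
\eqref{eq:root} at two deterministic levels. The statement contains Theorem~1
of \citet{pegoraro2026}, where the bound is asserted for each $\delta$ once
$n$ is sufficiently large. Their $r_n$ has an unspecified constant in place of
the $2$ in \eqref{eq:rate}, which changes it by a factor tending to one.

As $\delta$ may now depend on $n$ in any way, the H\"older rates of their
Corollary~1 follow in expectation.

\begin{corollary}[H\"older rate in expectation]\label{cor:holder}
In the setting of Theorem~\ref{thm:main}, let $s_Z,s_U\in(0,1]$ and suppose
that
\[
|\lambda_w(z,u)-\lambda_w(z',u')|
\le L_Z\norm{z-z'}^{s_Z}+L_U\norm{u-u'}^{s_U}
\]
throughout $\calX$. There is a constant $C$, determined by $L_Z$, $L_U$ and
the model constants, such that, whenever $n\ge2$ and $nV\ge1$,
\[
\E\norm{\est-\lambda_w}_\infty
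\le C\Bigl(h_Z^{s_Z}+h_U^{s_U}+\sqrt{\frac{\log n}{nV}}+\frac{\log n}{nV}\Bigr).
\]
With $\varrho_n:=(\log n/n)^{1/(2+d/s_Z+2/s_U)}$, the bandwidths
$h_Z\asymp\varrho_n^{1/s_Z}$ and $h_U\asymp\varrho_n^{1/s_U}$ make the
right-hand side $O(\varrho_n)$.
\end{corollary}

\subsection{Minimax optimality}

For $s\in(0,1]$ and $L_H,M_w>0$, let $\mathcal P$ consist of the laws $P$ of
$(Z,D)$ under which $Z$ is uniform on $\calZ=[0,1]^d$,
Assumption~\ref{ass:mass} holds, and there is a conditional weighted intensity
$\lambda_{w,P}$ with
\[
|\lambda_{w,P}(z,u)-\lambda_{w,P}(z',u')|
\le L_H(\norm{z-z'}+\norm{u-u'})^s.
\]
The integral of $\lambda_{w,P}(z,\cdot)$ is at most $M_w$ for almost every
$z$, hence by continuity for every $z$. Since $\OmegaL$ has area $L^2/2$ and
diameter $\sqrt2L$, we may take $\lambda_*=2M_w/L^2+L_H(\sqrt2L)^s$ for the
whole class, as observed by \citet{pegoraro2026}.
Corollary~\ref{cor:holder} thus gives the rate $(\log n/n)^{s/(2s+d+2)}$
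uniformly over $\mathcal P$. No estimator improves on it.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $d\ge1$, and let $w$ be continuous on $\OmegaL$ and positive on
$\Omega_L$. For some $c_*>0$ determined by $d,s,L_H,M_w,w$ and $L$,
\[
\lim_{n\to\infty}\ \inf_{\widehat\lambda}\ \sup_{P\in\mathcal P}
P^{\otimes n}\Bigl\{\norm{\widehat\lambda-\lambda_{w,P}}_\infty
\ge c_*\Bigl(\frac{\log n}{n}\Bigr)^{s/(2s+d+2)}\Bigr\}=1,
\]
where $\widehat\lambda$ ranges over the measurable functions of the sample.
\end{theorem}

This is Theorem~2 of \citet{pegoraro2026}, with limit one in place of a
positive constant. The proof, in Appendix~\ref{app:lower}, keeps their idea of
using diagrams with at most one point, and applies the standard $\chi^2$ form
of the many-hypotheses method \citep[Chapter~2]{tsybakov2009}. We let the
probability of the empty diagram vary, so the perturbations need not integrate
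to zero.

\section{Discussion}\label{sec:discussion}

The simplification comes from discretizing the estimating equation and
postponing all division. That equation is linear in the data and involves only
the uncorrected kernels. The boundary then enters at a single point, the lower
bound on kernel mass in Observation~\ref{obs:mass}. An upper bound on $p_Z$ is
unnecessary because the negative drift and the second moment of a summand are
controlled by the same local design mass.

The proof of Theorem~\ref{thm:main} treats $\mu_i^w$ as an arbitrary random
measure satisfying Assumptions~\ref{ass:intensity} and~\ref{ass:mass}. Applied
to diagrams rescaled to unit mass, it also gives Theorem~4 of
\citet{pegoraro2026}. Their partial-transport bound concerns another loss and
is not treated here.

The method has two limits. It relies on nonnegative kernels, so it does not
directly cover higher-order kernels. Its fine grid also leaves a factor $n$
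inside the logarithm in \eqref{eq:rate}. That factor is already present in the
theorem of \citet{pegoraro2026}, although the unconditional bounds of
\citet{wu2024} avoid it.

\appendix

\section{Proofs for Section~\ref{sec:theory}}

\subsection{An auxiliary observation}

\begin{observation}[Kernel mass inside the domains]\label{obs:mass}
Under Assumptions~\ref{ass:kernels} and~\ref{ass:domain}, there is $a>0$,
determined by the model constants, such that for all $(z,u)\in\calX$ and
$h_Z,h_U\in(0,1]$,
\[
\int_\calZ K_Z\Bigl(\frac{z'-z}{h_Z}\Bigr)\dd z'\ge ah_Z^d,
\qquad
J(u)\ge ah_U^2.
\]
\end{observation}

\begin{proof}
The first integrand is at least $k_0$ on the part of the cone at $z$ where
$r<h_Z\min\{\rho_0,\rho_Z\}$, and the volume of that part is a fixed positive
multiple of $h_Z^d$. For the second bound, put
$\gamma:=\min\{1,\rho_0/(\sqrt2L)\}$. The triangle $u+\gamma h_U(\OmegaL-u)$
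lies in $\OmegaL$ by convexity, lies within distance $\rho_0h_U$ of $u$, and
has area $\gamma^2h_U^2L^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:holder}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that, for every $\varepsilon>0$,
\begin{equation}\label{eq:tail}
\Pp\bigl\{\norm{\est-\lambda_w}_\infty>2\beta_h+\varepsilon\bigr\}
\le\frac{Cn^{d+2}}{V}\exp\Bigl(-\frac{cnV\varepsilon^2}{1+\varepsilon}\Bigr),
\end{equation}
where $C,c>0$ depend only on the model constants. Put
$H:=\lambda_*+\norm{K_U}_\infty M_w/a$. By \eqref{eq:estimator} and
Observation~\ref{obs:mass}, both $\est$ and $\lambda_w$ take values in
$[0,Hh_U^{-2}]$. We may therefore assume $\varepsilon\le Hh_U^{-2}$.

\medskip\noindent
\emph{Step 1: the summands.}
Fix $y\in\calX$ and $\sigma\in\{-1,1\}$, and set
\[
t:=\lambda_w(y)+\sigma(\beta_h+\varepsilon),
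\qquad
\xi_i(x):=\sigma\psi_i(x,t).
\]
As $\beta_h\le\lambda_*$, we have $|t|\le2\lambda_*+\varepsilon\le3Hh_U^{-2}$.
The kernels are bounded and Lipschitz, so $0\le k_x\le\overline K$ and
$|k_x-k_y|\le\overline K\norm{x-y}_h$ pointwise, with $\overline K$ depending
only on the kernels. The functions $k_x(Z_i,\cdot)$ and $k_y(Z_i,\cdot)$
vanish outside the union of two discs of radius $h_U$. On that union, the
signed measure $d\mu_i^w(v)-t\dd v$ has total variation at most
$M_w+2\pi h_U^2|t|\le M_w+6\pi H$. Hence, with $R:=1+\overline K(M_w+6\pi H)$,
almost surely
\begin{equation}\label{eq:summand}
|\xi_i(y)|\le R,
\qquad
|\xi_i(x)-\xi_i(y)|\le R\norm{x-y}_h\quad\text{for all }x\in\calX.
\end{equation}

\medskip\noindent
\emph{Step 2: the sign at one point.}
Let $b:=\int_\calX k_y\,p_Z$, so that $b\ge c_Za^2V$ by
Observation~\ref{obs:mass}. Wherever $k_y>0$ we have
$|\lambda_w-\lambda_w(y)|\le\beta_h$, and therefore
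$\sigma(\lambda_w-t)\le-\varepsilon$. By \eqref{eq:mean} and
\eqref{eq:summand},
\begin{align*}
\E\,\xi_i(y)&=\int_\calX\sigma(\lambda_w-t)\,k_y\,p_Z\le-\varepsilon b,\\
\E\,\xi_i(y)^2&\le R\,\E|\xi_i(y)|
\le R\int_\calX(\lambda_w+|t|)\,k_y\,p_Z\le R(3\lambda_*+\varepsilon)b.
\end{align*}
Take $\theta:=\varepsilon/\{2R(3\lambda_*+\varepsilon)\}\le1/(2R)$. Since
$e^\zeta\le1+\zeta+\zeta^2$ for $|\zeta|\le1$,
\[
\E\,e^{\theta\xi_i(y)}
\le1-\theta\varepsilon b+\theta^2R(3\lambda_*+\varepsilon)b
=1-\frac{\theta\varepsilon b}2\le e^{-\theta\varepsilon b/2}.
\]
Markov's inequality and independence give, with
$c:=c_Za^2/\{4R(1+3\lambda_*)\}$,
\begin{equation}\label{eq:point}
\Pp\Bigl\{\sum_{i=1}^n\xi_i(y)\ge-1\Bigr\}
\le e^{\theta}e^{-n\theta\varepsilon b/2}
\le2\exp\Bigl(-\frac{cnV\varepsilon^2}{1+\varepsilon}\Bigr).
\end{equation}

\medskip\noindent
\emph{Step 3: the sign at every point.}
Suppose that the event in \eqref{eq:point} fails for both values of $\sigma$,
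and let $x\in\calX$ satisfy $\norm{x-y}_h\le1/(nR)$. By \eqref{eq:summand},
$\sum_i\xi_i(x)<0$ for both values of $\sigma$. By \eqref{eq:root}, this
implies $|\est(x)-\lambda_w(y)|<\beta_h+\varepsilon$. Since
$\norm{x-y}_h\le1$, we conclude that
\[
|\est(x)-\lambda_w(x)|<2\beta_h+\varepsilon.
\]
Now tile $\R^d\times\R^2$ by boxes with sides $h_Z/(nR\sqrt d)$ in the first
$d$ coordinates and $h_U/(nR\sqrt2)$ in the last two. Each box has
$\norm{\cdot}_h$-diameter $1/(nR)$, and the number that meet the bounded set
$\calX$ is at most a constant times $n^{d+2}/V$. Choose a point $y\in\calX$ in
each of these. Summing \eqref{eq:point} over the chosen points and the two
signs proves \eqref{eq:tail}.

\medskip\noindent
\emph{Step 4: choice of $\varepsilon$.}
Let $\varepsilon:=C_1(\sqrt\tau+\tau)$ with $C_1\ge1$. Then
$\varepsilon^2/(1+\varepsilon)\ge\frac12\min\{\varepsilon,\varepsilon^2\}
\ge C_1\tau/2$, so the right-hand side of \eqref{eq:tail} is at most
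\[
\frac{Cn^{d+2}}{V}\Bigl(\frac{\delta V}{2n}\Bigr)^{cC_1/2}.
\]
This is at most $\delta$ once $cC_1/2\ge\max\{d+2,\log_2C\}$, which proves
\eqref{eq:main}.

Finally, if $nV/\log n\to\infty$, then $V\ge1/n$ eventually, so
$\tau\le\log(2n^2/\delta)/(nV)\to0$ for each fixed $\delta$. If also
$h_Z,h_U\to0$, then $\beta_h\to0$ by uniform continuity. Thus the sup-norm
error tends to zero in probability, and it dominates the integrated uniform
loss.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Here $\beta_h\le L_Zh_Z^{s_Z}+L_Uh_U^{s_U}$. Apply \eqref{eq:main} with
$\delta=n^{-2}$, for which $\tau\le5\log n/(nV)$. The error is almost surely
at most $Hh_U^{-2}\le H/V$, so the exceptional event contributes at most
$H/(n^2V)$ to its expectation. This proves the bound. For the stated
bandwidths, $h_Z^{s_Z}\asymp h_U^{s_U}\asymp\varrho_n$ and
$\log n/(nV)\asymp\varrho_n^2$.
\end{proof}

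\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
\emph{Step 1: the alternatives.}
The weight is continuous, zero on the diagonal and positive elsewhere. Hence
there is a closed disc $Q\subset\Omega_L$, with centre $u_0$ and radius
$2r\le1$, on which $0<w_0\le w\le M_w$ for some $w_0$. For all small
$h\in(0,1]$, the set $[0,1]^d\times B(u_0,r)\subset\R^{d+2}$ contains
$N\ge1/h$ disjoint Euclidean balls $B(x_j,h)$. With
$\alpha:=\min\{L_H/2,\ w_0/(4\pi)\}$, define for $1\le j\le N$
\[
\lambda_0(z,u):=\alpha(2r-\norm{u-u_0})_+^s,
\qquad
g_j(x):=\alpha(h-\norm{x-x_j})_+^s,
\qquad
\lambda_j:=\lambda_0+g_j.
\]
The $s$th power of a nonnegative $1$-Lipschitz function is $s$-H\"older with
constant one, so $\lambda_0,\ldots,\lambda_N$ satisfy the H\"older condition
defining $\mathcal P$. They vanish for $u\notin Q$ and are at most $2\alpha$,
so $\int_Q\lambda_j(z,u)/w(u)\dd u\le1/2$.

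For $0\le j\le N$, define $P_j$ as follows. The covariate is uniform. Given
$Z=z$, the diagram is a single point of $Q$ with sub-probability density
$\lambda_j(z,\cdot)/w$, and is empty with the remaining probability. Its
weighted mass is at most $M_w$ and its conditional weighted intensity is
$\lambda_j$. Thus $P_j\in\mathcal P$.

\medskip\noindent
\emph{Step 2: the likelihood ratios.}
Let $q_0:=P_0(D=\emptyset)\ge1/2$ and $m:=2s+d+2$. On the support of $g_j$ we
have $\lambda_0\ge\alpha r^s$, so $P_j\ll P_0$. Separating singleton and empty
diagrams, and applying the Cauchy--Schwarz inequality on $Q$ to the latter,
\begin{align*}
\chi_j^2:=\int\Bigl(\frac{dP_j}{dP_0}-1\Bigr)^2dP_0
&=\int_{B(x_j,h)}\frac{g_j^2}{w\lambda_0}
+\frac1{q_0}\int_{[0,1]^d}\Bigl(\int_Q\frac{g_j(z,u)}{w(u)}\dd u\Bigr)^2dz\\
&\le\Bigl(\frac1{w_0\alpha r^s}+\frac{2\pi}{w_0^2}\Bigr)\int g_j^2
\le C_2h^m,
\end{align*}
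where $C_2>0$ does not depend on $h$ or $j$.

\medskip\noindent
\emph{Step 3: conclusion.}
For distinct $j,k\ge1$, evaluation at $x_j$ gives
$\norm{\lambda_j-\lambda_k}_\infty\ge\alpha h^s$. For any estimator
$\widehat\lambda$, the $N$ events
$E_j:=\{\norm{\widehat\lambda-\lambda_j}_\infty<\alpha h^s/2\}$ are therefore
disjoint, and one of them has $P_0^{\otimes n}(E_j)\le1/N\le h$. For that $j$,
the Cauchy--Schwarz inequality gives
\[
P_j^{\otimes n}(E_j)^2\le P_0^{\otimes n}(E_j)\,(1+\chi_j^2)^n
\le h\exp(C_2nh^m).
\]
Choose $h:=\{\log n/(2mC_2n)\}^{1/m}$. The right-hand side becomes
$hn^{1/(2m)}$, which tends to zero and does not depend on $\widehat\lambda$.
The theorem follows with $c_*:=\alpha(2mC_2)^{-s/m}/2$.
\end{proof}

\end{document}
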